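\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ex}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\widetilde}

\title{Means and covariances determine the power-law excess\\ in Chernoff's sequential design of experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

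\begin{document}
\maketitle

\begin{abstract}
In Chernoff's sequential design problem, identifying the true hypothesis with error probability $e^{-B}$ takes $B/C$ observations to first order, where $C$ depends only on the means of the log likelihood ratios. With six or more hypotheses, the excess over $B/C$ can grow like any of a continuum of powers of $B$. We prove that, for every finite menu of experiments and any number of hypotheses, such a power law and its leading constant are determined by the means and covariances of the log likelihood ratios. For general menus and powers below $1/3$, the previous guarantees required higher moments. We allow singular covariances, non-unique optimal allocations and unbounded log likelihood ratios with finite moments. If the excess grows more slowly than every power, two moments determine its running maximum up to a factor $O(\log B)$.
\end{abstract}

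\section{Introduction}

An experimenter who has several measurements available can let the data collected so far decide which one to take next. This freedom is used in sensor management, in search problems and in bandit identification, and the basic question is how many observations it takes to reach a reliable conclusion. The optimal procedure solves a high-dimensional dynamic program and is rarely computable. It is therefore useful to know which features of the experiments control the answer, and when an experiment can be replaced by a simpler surrogate.

We work in the setting of \citet{Chernoff}. There are hypotheses $0,1,\dots,r$ and a finite menu of experiments. Let $V(B)$ be the least expected sample size, under hypothesis $0$, of a test whose error probability is at most $e^{-B}$ under every hypothesis. Then
\begin{equation}\label{eq:excess}
 V(B)=\frac BC+\Delta(B),\qquad \Delta(B)=o(B),
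\end{equation}
where $C$ is the value of a matrix game whose entries are Kullback--Leibler divergences, that is, means of log likelihood ratios. See \citet{NJ} and \citet{NAV} for modern treatments. We call $\Delta$ the \emph{excess}.

The excess is much less well understood than the leading term. \citet{Keener} identified a Gaussian correction of order $\sqrt B$ under regularity conditions, and \citet{LL} obtained bounded excess under a drift condition. Recently \citet{PC} studied general menus with bounded log likelihood ratios. For at most five hypotheses they proved that the excess has order $\sqrt B$, $B^{1/4}$, $\log B$ or $1$, and that the case is decided by the means and the ranges of the covariance matrices of the log likelihood ratios. They also showed that this fails for six hypotheses. For any $\xi_0\in(0,1/8)$, every order $B^\xi$ with $\xi\in[\xi_0,1/8]$ occurs in one family of menus with fixed means, marginal laws and covariance ranges.

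For an arbitrary number of hypotheses, \citet[Section 5]{PC} proved that matching the joint moments through degree four preserves $V$ up to $O(1)$. With two matched moments, the error in their comparison has order $B^{1/3}$. This exceeds the excess itself in all the cases above except $\sqrt B$. Their results thus leave open whether the smaller powers are determined by the covariance matrices, as a diffusion approximation would predict, or whether skewness and other features of the individual observations can change them.

The usual approximation tools do not decide this. The coupling of \citet{KMT} has logarithmic error, but it looks into the future and so does not transfer adaptive policies. Smoothing the Bellman inequality at a single scale, as in \citet{Krylov}, respects adaptivity and allows degeneracy, but it loses $n^{1/3}$ over $n$ steps. In this paper we show that two moments do determine every power law.

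\subsection{Our contribution}

We compare two menus whose log likelihood ratios have the same means and covariances.

\begin{itemize}
\item The running maxima of the two excesses agree up to a constant factor wherever one of them exceeds a fixed power of $B$. They agree up to a factor $O(\log B)$ in all cases (Theorem \ref{thm:order}).
\item A relation $\Delta(B)\asymp B^\xi$ or $\Delta(B)\sim cB^\xi$ with $\xi>0$ passes from one menu to the other. The error in the comparison is $O(B^{\xi/(1+\xi)})$, which is of smaller order than the excess for every $\xi>0$ (Theorem \ref{thm:constant}).
\item Consequently, every power law can be read off from a controlled Gaussian random walk. An experiment whose first two moments lie in the convex hull of those of the others can be deleted without affecting the power law (Section \ref{sec:surrogates}).
\end{itemize}

For six or more hypotheses, we do not decide whether two moments distinguish bounded from logarithmic excess.

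The reduction of testing to a covering problem, and the comparison of menus through that problem, are due to \citet{PC}. Averaging a Bellman inequality over shifts is Krylov's device, and our telescoping identity is a form of the replacement argument of \citet{Lindeberg}. The step that gives the improvement is to reserve part of the sampling budget. The reserve absorbs a shift of $t$ observations at cost $\sqrt t$ instead of $t$.

\subsection{Structure of the paper}

Section \ref{sec:prelim} defines the testing and covering problems and collects their basic properties. Section \ref{sec:stability} states and proves the main results. Section \ref{sec:surrogates} applies them to Gaussian and finite-outcome surrogates and to the deletion of experiments. Section \ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Inequalities between vectors are coordinatewise, $\one$ is the vector of ones and $|\cdot|$ is the Euclidean norm. For a signed measure $J$, we write $|J|$ for its variation measure. The letter $K$ denotes a constant that depends only on the menus under consideration, unless stated otherwise, and may change from line to line.

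\subsection{Sequential experimental design}

A \emph{menu} is a finite set $\A$ of experiments. Under hypothesis $i\in\{0,\dots,r\}$, experiment $a$ returns an observation with law $P_i^a$. We always assume that the laws $P_0^a,\dots,P_r^a$ are mutually absolutely continuous, and that for all $i\ne j$ some experiment has $P_i^a\neq P_j^a$. The \emph{score} of $a$ is
\[
 X^a=\Bigl(\log\frac{\mathrm dP_0^a}{\mathrm dP_j^a}\Bigr)_{j=1}^r .
\]
Let $\nu_a$ be its law under $P_0^a$. We also assume throughout that $\nu_a$ has moments of all orders, and we denote its mean by $m_a$ and its covariance by $\Sigma_a$. Then $m_a\ge0$, and every coordinate of $\sum_a m_a$ is positive. Chernoff's constant is
\begin{equation}\label{eq:C}
 C=\max_\pi\min_{1\le j\le r}\sum_a\pi_am_{a,j}>0,
\end{equation}
where $\pi$ ranges over probability vectors on $\A$.

A test chooses each experiment using the past and private randomness, and receives a fresh observation. It stops at a time $\tau$ that is almost surely finite under every hypothesis, and declares $\hat\imath$. For $B\ge1$ put
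\[
 V(B)=\inf\Bigl\{\E_0\tau:\ \max_i\PP_i(\hat\imath\ne i)\le e^{-B}\Bigr\}.
\]
The excess $\Delta$ is defined by \eqref{eq:excess}, and its running maximum is
\[
 \Ex(B)=1+\sup_{1\le t\le B}\Delta(t)_+ .
\]

\subsection{Covering times}

\begin{definition}
A \emph{system} is a finite family $(\nu_a)_{a\in\A}$ of laws on $\R^r$ with moments of all orders, whose means $m_a\ge0$ have a sum with positive coordinates. A policy chooses $a$ at each step and adds a fresh draw from $\nu_a$ to a running sum $S_n$, with $S_0=0$. The \emph{covering time} $U(x)$ of $x\in\R^r$ is the infimum of $\E\tau$ over policies and stopping times with $S_\tau\ge x$ almost surely.
\end{definition}

The score laws of a menu form a system. The covering problem is a dynamic program with nonnegative costs and finitely many actions. By the standard theory \citep[Chapter 9]{BS}, $U$ is Borel, an optimal policy exists, and
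\begin{equation}\label{eq:bellman}
 U(x)\le 1+\int U(x-y)\,\nu_a(\mathrm dy)\qquad\text{for all }x\in\R^r,\ a\in\A .
\end{equation}
The function $U$ is nondecreasing and $U(0)=0$. Running two policies one after the other shows that $U(x+y)\le U(x)+U(y)$.

For bounded scores, estimate \eqref{eq:lip} and Lemma \ref{lem:link} below are in \citet[Section 2]{PC}. We give their arguments in a form that covers unbounded scores.

\begin{lemma}\label{lem:basic}
For all $x,y\in\R^r$, and all real $n_a\ge0$ with sum $n$,
\begin{align}
 |U(x)-U(y)|&\le K(1+|x-y|),\label{eq:lip}\\
 U\Bigl(\sum_a n_am_a\Bigr)&\le n+K(1+\sqrt n).\label{eq:plan}
\end{align}
\end{lemma}

\begin{proof}
Cycle through $\A$ in a fixed order. The increments over full cycles are independent and identically distributed, with finite fourth moment and mean at least $c\one$ for some $c>0$. For $k\ge 1+2|x|/c$, the probability that $x$ is not covered after $k$ cycles is therefore at most $Kk^{-2}$. Hence cycling covers $x$ in expected time at most $K(1+|x|)$, and subadditivity gives \eqref{eq:lip}.

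Now let $x=\sum_an_am_a$, and let $S$ be the sum of $\lceil n_a\rceil$ draws from each $\nu_a$. Iterating \eqref{eq:bellman} gives $U(x)\le n+|\A|+\E U(x-S)$. Since $\E|x-S|\le K(1+\sqrt n)$, \eqref{eq:plan} follows from \eqref{eq:lip}.
\end{proof}

\begin{lemma}\label{lem:link}
For every menu, $|V(B)-U(B\one)|\le K$ for all $B\ge1$.
\end{lemma}

\begin{proof}
Take a test with error at most $e^{-B}$. Let $S_\tau$ be its cumulative score and put $d=(B-\min_jS_{\tau,j})_+$. A change of measure gives
\[
 \PP_0(\hat\imath=0,\ S_{\tau,j}<B-t)\le e^{B-t}\PP_j(\hat\imath=0)\le e^{-t},
 \qquad \PP_0(S_{\tau,j}<B-t)\le e^{B-t}.
\]
Thus $\PP_0(d>t)\le e^{-B}+re^{-t}$ for $0\le t\le B$, and $\PP_0(d>t)\le re^{B-t}$ for $t>B$. So $\E_0d\le2r+1$. Covering the remaining $d\one$ by cycling gives $U(B\one)\le\E_0\tau+K$.

Conversely, put $B'=B+\log(r+1)$. Run an optimal policy for $B'\one$ for at most $\lceil B'^2\rceil$ steps, and declare $0$ if it succeeds. Otherwise discard the data, cycle until some hypothesis has log likelihood ratio at least $B'$ against all the others, and declare that hypothesis. By the law of large numbers this test stops under every hypothesis. By the maximal inequality for likelihood ratios its error is at most $(r+1)e^{-B'}=e^{-B}$. Under hypothesis $0$, the second phase is entered with probability at most $K/B'$ and then has expected length at most $KB'$. Hence $V(B)\le U(B'\one)+K\le U(B\one)+K$.
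\end{proof}

\subsection{Optimal allocations}\label{sec:alloc}

Define $C$ for any system by \eqref{eq:C}. Dividing all increments by $C$ and writing $b=B/C$, we may assume that $C=1$. With this normalization put
\[
 e(b)=U(b\one)-b,\qquad e_*(b)=1+\sup_{0\le c\le b}e(c).
\]
For a menu, Lemma \ref{lem:link} then reads $\Delta(B)=e(B/C)+O(1)$.

By strict complementarity in linear programming \citep{GT}, there are probability vectors $\pi$ on $\A$ and $w$ on $\{1,\dots,r\}$ such that
\begin{equation}\label{eq:LP}
 \sum_a\pi_am_a\ge\one,\qquad w\cdot m_a\le1\ \text{ for all }a,\qquad w\cdot m_a<1\ \text{ if }\pi_a=0 .
\end{equation}
Fix such a pair, and let $\A_0=\{a:\pi_a>0\}$ and $\A_1=\A\setminus\A_0$. These objects depend only on the means.

\begin{lemma}\label{lem:counts}
For $b\ge0$ we have $0\le e(b)\le K(1+\sqrt b)$. An optimal policy for $b\one$ makes at most $Ke(b)$ draws from $\A_1$ in expectation.
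\end{lemma}

\begin{proof}
The upper bound follows from \eqref{eq:plan} with $n_a=b\pi_a$. Let $\tau_a$ be the number of draws of $a$ under an optimal policy. Wald's identity gives $b\le\E\,w\cdot S_\tau=\sum_a(w\cdot m_a)\E\tau_a$. Therefore $\sum_a(1-w\cdot m_a)\E\tau_a\le e(b)$, and the other claims follow from \eqref{eq:LP}.
\end{proof}

\section{Stability estimates}\label{sec:stability}

\subsection{General assumptions and main results}

We consider two menus, or more generally two systems. Objects belonging to the second one carry a tilde.

\begin{assumption}\label{ass}
The two menus or systems have the same $r$ and the same index set $\A$, and
\[
 \wt m_a=m_a,\qquad \wt\Sigma_a=\Sigma_a\qquad\text{for every }a\in\A .
\]
\end{assumption}

\begin{remark}
The assumption concerns only the laws under hypothesis $0$, and it implies $\wt C=C$. The laws $\nu_a$ and $\wt\nu_a$ may be mutually singular, and either may be supported on a lattice. The matrices $\Sigma_a$ may be singular, with ranges that vary with $a$.
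\end{remark}

Both main theorems follow from the next proposition. It provides smoothed versions of the second excess $\wt e$ whose increments are controlled by the first excess $e$.

\begin{proposition}\label{prop:main}
Let two systems with $C=1$ satisfy Assumption \ref{ass}. There are constants $K,D\ge1$ and functions $F_{N,M}:[0,\infty)\to\R$, indexed by integers $N,M\ge1$, with the following properties.
\begin{itemize}
\item[\rm(i)] For all $b\ge0$,
\[
 \wt e(b)\le F_{N,M}(b)+K\bigl(\log(2N)+\sqrt M\bigr),\qquad F_{1,M}(b)\le\wt e(b)+K\sqrt M .
\]
\item[\rm(ii)] For all $b,h\ge0$,
\[
 F_{N,M}(h+b)\le F_{N,M}(h)+e(b)+K\Bigl(\frac{1+b}{N}+\frac{e(b)}{M}\Bigr).
\]
\item[\rm(iii)] For all $1\le N'\le N$ and $b\ge DN$,
\[
 F_{N,M}(b)\le\sup_{b/2\le c\le b}F_{N',M}(c)+K\log(2N/N').
\]
\end{itemize}
\end{proposition}

\begin{theorem}\label{thm:order}
Let two menus satisfy Assumption \ref{ass}. Then, for all $B\ge2$,
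\begin{equation}\label{eq:order}
 \wt\Ex(B)\le K\,\Ex(B)\,\frac{\log B}{\log(2\Ex(B))},
\end{equation}
and the same holds with the menus exchanged. In particular, for each $\xi>0$ there is $K_\xi$ such that $K_\xi^{-1}\le\wt\Ex(B)/\Ex(B)\le K_\xi$ at every $B\ge2$ with $\Ex(B)\ge B^\xi$.
\end{theorem}

\begin{theorem}\label{thm:constant}
Let two menus satisfy Assumption \ref{ass}, and suppose that $\Delta(B)=O(B^\xi)$ for some $\xi\in(0,1/2]$. Put $\gamma=\xi/(1+\xi)$ and $B^+=B+B^{1-\gamma}$. Then, as $B\to\infty$,
\begin{equation}\label{eq:sandwich}
 \wt\Delta(B^+)\le\Delta(B)+O(B^\gamma),\qquad \Delta(B^+)\le\wt\Delta(B)+O(B^\gamma).
\end{equation}
Consequently:
\begin{itemize}
\item[\rm(a)] $\wt\Ex(B)=\Ex(B)+O(B^\gamma)$.
\item[\rm(b)] The ratios $\Delta(B)/B^\xi$ and $\wt\Delta(B)/B^\xi$ have the same lower limit and the same upper limit.
\item[\rm(c)] If $\Delta(B)=cB^\xi+O(B^\beta)$ with $c\ge0$ and $\gamma\le\beta<\xi$, then $\wt\Delta(B)=cB^\xi+O(B^\beta)$.
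\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis of Theorem \ref{thm:constant} always holds with $\xi=1/2$, by Lemmas \ref{lem:link} and \ref{lem:counts}. That case has the known error exponent $\gamma=1/3$. For $\xi=1/4$ and $\xi=1/8$ the error exponents are $1/5$ and $1/9$.
\end{remark}

\subsection{Proof of the main theorems}

\subsubsection{Proof of Proposition \ref{prop:main}}

We will average $\wt U$ over a random shift, chosen so that the average almost satisfies the Bellman inequality of the \emph{first} system. The shift has a time component $t$ and a space component $y$, and we measure its size by the subadditive function
\[
 p(t,y)=\sqrt t+|y|,\qquad (t,y)\in\mathbb N_0\times\R^k .
\]

In the next two lemmas, $k\ge1$, and $\lambda,\wt\lambda$ are centred laws on $\R^k$ with identity covariance and moments of all orders. Constants depend only on these two laws. Fix a real Schwartz function $\zeta$ whose Fourier transform equals $1$ on $\{|\omega|\le1\}$ and vanishes outside $\{|\omega|\le2\}$. Put $\zeta_\sigma(y)=\sigma^{-k}\zeta(y/\sigma)$ and
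\[
 g_n=\zeta_\sigma*(\wt\lambda-\lambda)*\wt\lambda^{*n},\qquad n\ge0 .
\]
Each $g_n$ is an integrable function with $\int g_n=0$. We identify it with a signed measure.

\begin{lemma}\label{lem:fourier}
There are $\sigma_0\ge1$ and $K$ such that, for all $\sigma\ge\sigma_0$ and $n\ge0$, with $s=\sqrt{\sigma^2+n}$,
\begin{equation}\label{eq:gn}
 \int(s+|y|)\,|g_n(y)|\dd y\le Ks^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ and $\wt\chi$ be the Fourier transforms of $\lambda$ and $\wt\lambda$. Choose $\sigma_0$ so that on $\{|\omega|\le2/\sigma_0\}$ the function $\Lambda=\log\wt\chi$ is smooth and satisfies $\operatorname{Re}\Lambda(\omega)\le-|\omega|^2/4$ and $|\nabla\Lambda(\omega)|\le K|\omega|$. The Fourier transform of $y\mapsto s^kg_n(sy)$ is
\[
 \Psi(u)=\hat\zeta(\sigma u/s)\cdot(\wt\chi-\chi)(u/s)\cdot e^{n\Lambda(u/s)},
\]
which is supported in $\{\sigma|u|\le2s\}$. We bound the derivatives of order at most $k+2$ of each factor on this set.

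Those of the first factor are bounded, since $\sigma\le s$. Those of the second are at most $Ks^{-3}(1+|u|)^3$, since $s\ge1$ and the derivatives of $\wt\chi-\chi$ of order at most two vanish at the origin. For the third factor, $n\le s^2$ implies that all derivatives of positive order of $n\Lambda(u/s)$ are at most $K(1+|u|)$. Moreover $n|u|^2/s^2=|u|^2-\sigma^2|u|^2/s^2\ge|u|^2-4$, so $|e^{n\Lambda(u/s)}|\le e^{1-|u|^2/4}$.

Thus $|\partial^\alpha\Psi(u)|\le Ks^{-3}e^{-|u|^2/8}$ for $|\alpha|\le k+2$. Fourier inversion gives
\[
 |s^kg_n(sy)|\le Ks^{-3}(1+|y|)^{-k-2},
\]
and \eqref{eq:gn} follows by integration.
\end{proof}

Define signed measures on $\mathbb N_0\times\R^k$ by
\[
 L=\delta_1\otimes\lambda-\delta_{(0,0)},\qquad \wt L=\delta_1\otimes\wt\lambda-\delta_{(0,0)} .
\]

\begin{lemma}\label{lem:kernel}
For each $N\ge1$ there are probability measures $\phi_N,\wt\phi_N$ on $\mathbb N_0\times\R^k$, with finite first moments, such that the following hold.
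\begin{itemize}
\item[\rm(a)] If $f$ is Borel, grows at most linearly and satisfies $|f(t,y)-f(t,y')|\le1+|y-y'|$, then
\[
 \Bigl|\int f\dd(\phi_N*L)-\int f\dd(\wt\phi_N*\wt L)\Bigr|\le\frac KN .
\]
\item[\rm(b)] $\int p\dd\phi_N\le K\log(2N)$ and $\int t\dd\phi_N\le K\sqrt N$.
\item[\rm(c)] For $1\le N'\le N$ we have $\phi_N=\phi_{N'}*\psi$, where $\psi$ is a probability measure on $\mathbb N_0\times\R^k$ with
\[
 \int p\dd\psi\le K\log(2N/N'),\qquad \int(t-N)_+\dd\psi\le K .
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:gn}, $\sum_{n\ge0}\|g_n\|_1\le K\sum_{n\ge0}(\sigma^2+n)^{-3/2}\le K/\sigma$. Fix $\sigma\ge\sigma_0$ so large that this sum is at most $1/2$. Let $\eta$ be a Schwartz probability density whose Fourier transform is supported in $\{|\omega|\le1/\sigma\}$. For instance, take the normalized squared modulus of a Schwartz function with Fourier support in $\{|\omega|\le1/(2\sigma)\}$. Then $\eta*\zeta_\sigma=\eta$. Put
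\[
 J_N=\sum_{n=1}^N\delta_n\otimes g_{n-1},\qquad G_N=\sum_{j\ge0}|J_N|^{*j},
\]
let $q_N\le1/2$ be the mass of $|J_N|$, and define
\[
 \phi_N=(1-q_N)\,(\delta_0\otimes\eta)*G_N,\qquad \wt\phi_N=\phi_N+\phi_N*J_N .
\]
Then $\phi_N$ is a probability measure. Since $G_N*|J_N|\le G_N$, we have $|\phi_N*J_N|\le\phi_N$, and hence $0\le\wt\phi_N\le2\phi_N$. Since $J_N$ has total mass zero, $\wt\phi_N$ is also a probability measure. Both have finite first moments by the proof of (b) below.

\emph{Proof of (a).} The relation $g_{n-1}*\wt\lambda=g_n$ gives the telescoping identity
\[
 J_N*\wt L=\delta_{N+1}\otimes g_N-\delta_1\otimes g_0 .
\]
The relation $\eta*\zeta_\sigma=\eta$ gives $\phi_N*(\delta_1\otimes g_0)=\phi_N*(\wt L-L)$. Therefore
\[
 \wt\phi_N*\wt L-\phi_N*L=\phi_N*(\delta_{N+1}\otimes g_N).
\]
As $\int g_N=0$, the integral of $f$ against the right side is at most $\int(1+|y|)|g_N(y)|\dd y$ in absolute value. By \eqref{eq:gn}, this is at most $K/N$.

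\emph{Proof of (b).} Let $\mu$ be a positive measure of mass $q\le1/2$, and let $f\ge0$ be subadditive with $f(0)=0$. Then
\begin{equation}\label{eq:geom}
 (1-q)\sum_{j\ge0}\int f\dd\mu^{*j}\le(1-q)\sum_{j\ge1}jq^{j-1}\int f\dd\mu\le2\int f\dd\mu .
\end{equation}
Since $\sigma\ge1$, estimate \eqref{eq:gn} gives
\begin{equation}\label{eq:layers}
 \|g_{n-1}\|_1\le Kn^{-3/2},\qquad\int p(n,y)\,|g_{n-1}(y)|\dd y\le K/n .
\end{equation}
Hence $\int p\dd|J_N|\le K\log(2N)$ and $\int t\dd|J_N|\le K\sqrt N$. Apply \eqref{eq:geom} with $\mu=|J_N|$ to the functions $p$ and $t$. The factor $\delta_0\otimes\eta$ adds at most a constant.

\emph{Proof of (c).} Let $H=|J_N|-|J_{N'}|\ge0$. Expanding the powers of $|J_{N'}|+H$ and grouping by the number of factors $H$ gives
\[
 G_N=G_{N'}*\sum_{j\ge0}(H*G_{N'})^{*j}.
\]
The mass of $H*G_{N'}$ is $q=(q_N-q_{N'})/(1-q_{N'})\le1/2$, and $(1-q)(1-q_{N'})=1-q_N$. So $\phi_N=\phi_{N'}*\psi$ with $\psi=(1-q)\sum_j(H*G_{N'})^{*j}$.

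By \eqref{eq:layers}, $H$ has mass at most $K/\sqrt{N'}$ and $\int p\dd H\le K\log(2N/N')$. The measure $G_{N'}$ has mass at most $2$ and $\int p\dd G_{N'}\le K\log(2N')$. Thus \eqref{eq:geom} yields
\[
 \int p\dd\psi\le2\int p\dd(H*G_{N'})\le K\log(2N/N')+K\frac{\log(2N')}{\sqrt{N'}}\le K\log(2N/N').
\]

Finally, if $t=t_1+\dots+t_j$ with $0\le t_i\le N$, then $\sum_{i\ne l}t_it_l=t^2-\sum_it_i^2\ge t(t-N)$. It follows that $N(t-N)_+\le\sum_{i\ne l}t_it_l$, and therefore
\[
 \int(t-N)_+\dd\phi_N\le\frac1N\sum_{j\ge2}j(j-1)q_N^{j-2}\Bigl(\int t\dd|J_N|\Bigr)^2\le K .
\]
The same bound holds for $\psi$, because $\phi_N=\phi_{N'}*\psi$ and time components are nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Write $\Sigma_a=Q_aQ_a^\top$, where $Q_a$ has full column rank $k_a$. Then $\nu_a$ and $\wt\nu_a$ are the images, under $y\mapsto m_a+Q_ay$, of centred laws $\lambda_a$ and $\wt\lambda_a$ on $\R^{k_a}$ with identity covariance. Let $L_a,\wt L_a$ be the corresponding signed measures, and let $\phi_{a,N},\wt\phi_{a,N}$ be given by Lemma \ref{lem:kernel}. If $k_a=0$, then $\nu_a=\wt\nu_a$, and the conclusions of that lemma hold with point masses at the origin.

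Put $N_a=N$ for $a\in\A_0$ and $N_a=M$ for $a\in\A_1$. Let $(T_a,Y_a)$, $a\in\A$, be independent with laws $\phi_{a,N_a}$, and set
\[
 Z_N=\sum_{a\in\A}(T_am_a+Q_aY_a),\qquad \Theta_N=\sum_{a\in\A_0}T_a ,
\]
suppressing the dependence on $M$. Define
\[
 W(x)=\E\,\wt U(x-Z_N),\qquad F_{N,M}(b)=W(b\one)+\E\Theta_N-b .
\]
The function $W$ is finite and nondecreasing, and it satisfies \eqref{eq:lip}.

\emph{Proof of (i).} By \eqref{eq:lip} and \eqref{eq:plan},
\[
 \wt U(Z_N)\le\Theta_N+K\Bigl(1+\sum_{a\in\A}p(T_a,Y_a)+\sum_{a\in\A_1}T_a\Bigr).
\]
Insert this in $\wt U(b\one)\le\wt U(b\one-Z_N)+\wt U(Z_N)$, take expectations and use Lemma \ref{lem:kernel}(b). This proves the first inequality. The second follows from \eqref{eq:lip} and $\E|Z_1|+\E\Theta_1\le K\sqrt M$.

\emph{Proof of (ii).} Fix $x$ and $a$, and put
\[
 f(t,y)=\E\,\wt U\Bigl(x-tm_a-Q_ay-\sum_{a'\ne a}(T_{a'}m_{a'}+Q_{a'}Y_{a'})\Bigr).
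\]
By independence,
\[
 \int f\dd(\phi_{a,N_a}*L_a)=\int W(x-z)\,\nu_a(\mathrm dz)-W(x).
\]
Inequality \eqref{eq:bellman} for $\wt U$ gives $\int f(t+1,y+y')\,\wt\lambda_a(\mathrm dy')-f(t,y)\ge-1$ for all $(t,y)$. Since $\wt\phi_{a,N_a}$ is a probability measure, $\int f\dd(\wt\phi_{a,N_a}*\wt L_a)\ge-1$. By \eqref{eq:lip}, Lemma \ref{lem:kernel}(a) applies to a fixed multiple of $f$. We obtain
\begin{equation}\label{eq:transfer}
 W(x)\le1+\frac K{N_a}+\int W(x-z)\,\nu_a(\mathrm dz)\qquad\text{for all }x\in\R^r,\ a\in\A .
\end{equation}

Now run an optimal policy for $b\one$ in the first system, with actions $a_1,a_2,\dots$ and stopping time $\tau$. By \eqref{eq:transfer},
\[
 W\bigl((h+b)\one-S_n\bigr)+\sum_{l\le n}\Bigl(1+\frac K{N_{a_l}}\Bigr)
\]
is a submartingale. By \eqref{eq:lip}, its absolute increments have bounded conditional expectations. Since $\E\tau<\infty$, optional stopping applies. At time $\tau$ we have $(h+b)\one-S_\tau\le h\one$. Monotonicity of $W$ and Lemma \ref{lem:counts} therefore give
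\[
 W\bigl((h+b)\one\bigr)\le W(h\one)+\E\tau+K\Bigl(\frac{\E\tau}N+\frac{e(b)}M\Bigr).
\]
As $\E\tau=b+e(b)\le K(1+b)$, this is (ii).

\emph{Proof of (iii).} By Lemma \ref{lem:kernel}(c) we may write
\[
 Z_N=Z_{N'}+\sum_{a\in\A_0}(T_a'm_a+Q_aY_a'),\qquad \Theta_N=\Theta_{N'}+\sum_{a\in\A_0}T_a',
\]
where the primed variables $(T_a',Y_a')_{a\in\A_0}$ are independent of $(Z_{N'},\Theta_{N'})$, and
\[
 \rho=1+\sum_{a\in\A_0}\bigl(p(T_a',Y_a')+(T_a'-N)_+\bigr)\quad\text{satisfies}\quad\E\rho\le K\log(2N/N').
\]
Let $\pi_{\min}=\min_{a\in\A_0}\pi_a$ and $D=2|\A|/\pi_{\min}$. For $a\in\A_0$ put
\[
 t_a=\min(T_a',N),\qquad t=\sum_{a\in\A_0}t_a,\qquad s=\frac t{\pi_{\min}},\qquad n_a=s\pi_a-t_a .
\]
Here $s$ is the part of the budget used to absorb the shift. We have $n_a\ge0$, $\sum_an_a=s-t$, $\sqrt s\le K\rho$ and $s\le DN/2\le b/2$. The first inequality in \eqref{eq:LP} gives
\[
 b\one-\sum_{a\in\A_0}t_am_a\le(b-s)\one+\sum_{a\in\A_0}n_am_a .
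\]
Using \eqref{eq:lip}, then monotonicity and subadditivity, and finally \eqref{eq:plan}, we find
\begin{align*}
 \wt U(b\one-Z_N)&\le\wt U\Bigl(b\one-\sum_{a\in\A_0}t_am_a-Z_{N'}\Bigr)+K\rho\\
 &\le\wt U\bigl((b-s)\one-Z_{N'}\bigr)+s-t+K\rho .
\end{align*}
Also $\Theta_N\le\Theta_{N'}+t+\rho$. Adding the two bounds cancels $t$ and leaves
\[
 \wt U(b\one-Z_N)+\Theta_N-b\le\Bigl[\wt U\bigl((b-s)\one-Z_{N'}\bigr)+\Theta_{N'}-(b-s)\Bigr]+K\rho .
\]
Given $(T_a',Y_a')_{a\in\A_0}$, the bracket has expectation $F_{N',M}(b-s)$, and $b-s\in[b/2,b]$. Taking expectations proves (iii).
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:order}}

Normalize as in Section \ref{sec:alloc}. By Lemma \ref{lem:link}, $\Ex(B)$ and $e_*(B/C)$ differ by a bounded amount. Both are at least $1$, so they are comparable, and the same holds for the second menu. It therefore suffices to prove
\begin{equation}\label{eq:order2}
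 \wt e_*(b)\le Ke_*(b)\,\frac{\log b}{\log(2e_*(b))}\qquad\text{for }b\ge2 .
\end{equation}

Fix $b\geq 2$, take $M=1$, and put
\[
 R=\lceil2e_*(b)\rceil\ge2,\qquad b_k=DR^k,\qquad f_k=F_{R^k,1}(b_k).
\]
Part (i) of Proposition \ref{prop:main} gives $f_0\le K$. Part (ii) gives
\begin{equation}\label{eq:stage}
 F_{R^k,1}(c)\le f_k+K\bigl(e_*(b)+R\bigr)\le f_k+Ke_*(b)\qquad\text{for }b_k\le c\le\min(b_{k+1},b).
\end{equation}
Suppose that $b_{k+1}\le b$. Since $b_{k+1}/2\ge b_k$, part (iii) and \eqref{eq:stage} give
\[
 f_{k+1}\le f_k+Ke_*(b)+K\log(2R)\le f_k+Ke_*(b).
\]
Hence $f_k\le K(k+1)e_*(b)$ whenever $b_k\le b$.

For $D\le c\le b$, choose $k$ with $b_k\le c<b_{k+1}$. Then $k\le\log b/\log R$, and part (i) together with \eqref{eq:stage} yields
\[
 \wt e(c)\le K\Bigl(1+\frac{\log b}{\log(2e_*(b))}\Bigr)e_*(b)+K\log b .
\]
For $c<D$ we have $\wt e(c)\le K$. Finally, $\log(2e_*(b))\le K\log b$ by Lemma \ref{lem:counts}, and $\log(2x)\le x$ for $x\ge1$. So all terms are bounded by the right side of \eqref{eq:order2}. This proves \eqref{eq:order}, and the exchanged inequality follows by symmetry.

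If $\Ex(B)\ge B^\xi$, then \eqref{eq:order} gives $\wt\Ex(B)\le K\Ex(B)/\xi$. The exchanged inequality first gives $\wt\Ex(B)\ge B^\xi/(K\log B)$. Hence $\log(2\wt\Ex(B))\ge c_\xi\log B$ for some $c_\xi>0$, and a second application gives $\Ex(B)\le K_\xi\wt\Ex(B)$. \qed

\subsubsection{Proof of Theorem \ref{thm:constant}}

Let $b\ge0$ and $h\ge D$. Choose $N=\lfloor h/D\rfloor$ and $M=\lceil e_*(b)^{2/3}\rceil$. Part (iii) of Proposition \ref{prop:main} with $N'=1$, followed by the second inequality in (i), gives
\[
 F_{N,M}(h)\le\wt e_*(h)+K\bigl(\log(2h)+\sqrt M\bigr).
\]
Combining this with (ii) and the first inequality in (i), we obtain
\begin{equation}\label{eq:onestep}
 \wt e(b+h)\le e(b)+\wt e_*(h)+K\Bigl(\log(2h)+\frac{1+b}h+e_*(b)^{1/3}\Bigr).
\end{equation}

By hypothesis and Lemma \ref{lem:link}, $e_*(b)=O(b^\xi)$. The function $x/\log(2x)$ is bounded on $[1,2]$ and increasing on $[2,\infty)$, so \eqref{eq:order2} gives $\wt e_*(b)=O(b^\xi)$ as well. Take $b=B/C$ and $h=B^{1-\gamma}/C$ in \eqref{eq:onestep}. Since $(1-\gamma)\xi=\gamma$ and $\xi/3\le\gamma$, every term after $e(b)$ is $O(B^\gamma)$. With Lemma \ref{lem:link}, this is the first inequality in \eqref{eq:sandwich}. The second follows by symmetry.

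The map $B\mapsto B^+$ is an increasing bijection from $[1,\infty)$ onto $[2,\infty)$, with $B^+\ge B$ and $B^+/B\to1$. Taking suprema in \eqref{eq:sandwich} gives (a). Dividing by $B^\xi$ and using $\gamma<\xi$ gives (b). Under the hypothesis of (c), \eqref{eq:sandwich} gives
\[
 \wt\Delta(B^+)\le c(B^+)^\xi+O(B^\beta),\qquad \wt\Delta(B)\ge cB^\xi-O(B^\beta),
\]
which proves (c). \qed

\section{Gaussian and finite-outcome surrogates}\label{sec:surrogates}

Apart from Lemma \ref{lem:link}, the proofs never use that the increments are log likelihood ratios. We may therefore compare a menu with any system that has the same first two moments.

\begin{corollary}\label{cor:gauss}
Given a menu, let $U^{\mathrm G}$ be the covering time of the system $(\mathcal N(m_a,\Sigma_a))_{a\in\A}$. Theorems \ref{thm:order} and \ref{thm:constant} hold with $\wt\Delta(B)=U^{\mathrm G}(B\one)-B/C$. In particular, for $c,\xi>0$,
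\[
 V(B)-\frac BC\sim cB^\xi\qquad\text{if and only if}\qquad U^{\mathrm G}(B\one)-\frac BC\sim cB^\xi .
\]
\end{corollary}

One can also choose a surrogate that is itself a testing problem and has few outcomes.

\begin{corollary}\label{cor:finite}
For every menu there is a second menu, satisfying Assumption \ref{ass}, in which each experiment has at most $(r^2+5r+2)/2$ outcomes. Theorems \ref{thm:order} and \ref{thm:constant} apply to this pair.
\end{corollary}

\begin{proof}
By the theorem of \citet{Richter}, the integrals of $n$ integrable functions under a probability measure are reproduced by a probability measure with at most $n+1$ atoms. Apply this to $\nu_a$ and the $2r+r(r+1)/2$ functions $x_j$, $x_ix_j$ and $e^{-x_j}$, and call the result $\wt\nu_a$. Since $\int e^{-x_j}\dd\nu_a=1$, the measures $\wt P_0^a=\wt\nu_a$ and $\wt P_j^a=e^{-x_j}\wt\nu_a$ define an experiment with score law $\wt\nu_a$. With the convention $x_0=0$, an experiment distinguishes $i$ from $j$ exactly when $(x_i-x_j)^2$ has positive integral under its score law. This property is preserved, so the new experiments form a menu.
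\end{proof}

The second menu has bounded scores. For at most five hypotheses, the criteria of \citet[Theorem 2]{PC} for an excess of order $\sqrt B$ or $B^{1/4}$ involve only means and covariance ranges. By Theorem \ref{thm:constant}(b), they remain valid for unbounded scores, including Gaussian observations.

\begin{corollary}\label{cor:delete}
Suppose that, for one experiment $a$, the pair $(m_a,\Sigma_a+m_am_a^\top)$ lies in the convex hull of the corresponding pairs of the other experiments. Then Theorems \ref{thm:order} and \ref{thm:constant} hold for the original menu and the menu with $a$ deleted.
\end{corollary}

\begin{proof}
Replace $a$ by the experiment that draws one of the others with the given convex weights, and reports both its label and its outcome. The score law of the new experiment is the mixture of the score laws, so Assumption \ref{ass} holds. As in the previous proof, the retained experiments still distinguish every pair of hypotheses. Since tests may randomize, the new experiment can be removed without changing the optimal sample size or the constant $C$.
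\end{proof}

The following example shows that the covariances in Assumption \ref{ass} cannot be replaced by their diagonals and ranges.

\begin{example}
Fix $\xi_0\in(0,1/8)$. \citet[Theorem 3]{PC} construct menus with six hypotheses and seven experiments whose excess is $\Theta(B^\xi)$, for each $\xi\in[\xi_0,1/8]$. The marginal laws of the score coordinates and the ranges of the matrices $\Sigma_a$ do not depend on $\xi$. By Theorem \ref{thm:constant}, the change of exponent in this family is due entirely to the off-diagonal entries of the $\Sigma_a$. By Corollary \ref{cor:gauss}, the same continuum of exponents occurs for controlled Gaussian walks in $\R^5$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The means of the log likelihood ratios determine the leading term of the optimal sample size in Chernoff's problem. We have shown that the means and covariances determine any power-law correction to it, including the constant, for every finite menu and any number of hypotheses.

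Three questions remain. Below the polynomial scale, Theorem \ref{thm:order} leaves a factor of up to $\log B$, and we do not know whether it can be removed. We also do not know whether the error exponent $\xi/(1+\xi)$ is optimal. Finally, our results transfer exponents but do not show that $\log\Ex(B)/\log B$ always converges. Corollary \ref{cor:gauss} reduces that question to Gaussian increments.

\begin{thebibliography}{99}

\bibitem[Bertsekas and Shreve(1978)]{BS}
Bertsekas, D.~P. and Shreve, S.~E. (1978). \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press.

\bibitem[Chernoff(1959)]{Chernoff}
Chernoff, H. (1959). Sequential design of experiments. \emph{Ann. Math. Statist.} \textbf{30}, 755--770.

\bibitem[Goldman and Tucker(1956)]{GT}
Goldman, A.~J. and Tucker, A.~W. (1956). Theory of linear programming. In \emph{Linear Inequalities and Related Systems}, 53--97. Princeton University Press.

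\bibitem[Keener(1984)]{Keener}
Keener, R. (1984). Second order efficiency in the sequential design of experiments. \emph{Ann. Statist.} \textbf{12}, 510--532.

\bibitem[Koml\'os et~al.(1975)]{KMT}
Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{32}, 111--131.

\bibitem[Krylov(2020)]{Krylov}
Krylov, N.~V. (2020). On Shige Peng's central limit theorem. \emph{Stochastic Process. Appl.} \textbf{130}, 1426--1434.

\bibitem[Lalley and Lorden(1986)]{LL}
Lalley, S.~P. and Lorden, G. (1986). A control problem arising in the sequential design of experiments. \emph{Ann. Probab.} \textbf{14}, 136--172.

\bibitem[Lindeberg(1922)]{Lindeberg}
Lindeberg, J.~W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15}, 211--225.

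\bibitem[Naghshvar and Javidi(2013)]{NJ}
Naghshvar, M. and Javidi, T. (2013). Active sequential hypothesis testing. \emph{Ann. Statist.} \textbf{41}, 2703--2738.

\bibitem[Nitinawarat et~al.(2013)]{NAV}
Nitinawarat, S., Atia, G.~K. and Veeravalli, V.~V. (2013). Controlled sensing for multihypothesis testing. \emph{IEEE Trans. Automat. Control} \textbf{58}, 2451--2464.

\bibitem[Peng and Cheng(2026)]{PC}
Peng, C. and Cheng, J. (2026). Beyond KL divergence in sequential experiment design. arXiv:2612.34882.

\bibitem[Richter(1957)]{Richter}
Richter, H. (1957). Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. \emph{Bl. Deutsch. Ges. Versicherungsmath.} \textbf{3}, 147--162.

\end{thebibliography}

\end{document}
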